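\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\se}{\mathsf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[First-order mean-field approximations]{First-order Wasserstein bounds for finite-state mean-field configuration models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
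We prove Wasserstein bounds of optimal polynomial order for the empirical measure of a finite-state mean-field particle system, in the two scaling regimes recently studied by Ganguly and Xiang. In the ODE regime, for smooth rates and the classical scaling, we improve the central limit error from $n^{-1/6}$ to the optimal $n^{-1/2}$, uniformly up to the boundary of the simplex. In the critical regime, for smooth rates, we improve the nonlinear diffusion approximation from $n^{-1/3}$ in $W_1$ to $n^{-1}\sqrt{\log n}$ in $W_2$. The diffusion coefficient need only be Lipschitz and may degenerate arbitrarily. For Wright--Fisher limits we obtain $n^{-1}\log n$. In both critical cases $n^{-1}$ is a lower bound. Each of the earlier Wasserstein bounds is also improved with no regularity assumption on the individual rates.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and related literature}
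Consider $n$ particles with $K$ possible states, each jumping at rates determined by the empirical measure. That measure is a Markov chain on the simplex with steps of size $1/n$. Ganguly and Xiang \cite{GX} showed that its behaviour is governed by a parameter $a=a_n$, which compares drift with noise. If $a\to\infty$, it follows an ODE and has Gaussian fluctuations of size $1/a$. If $a$ stays of order one, it follows a nonlinear diffusion. They bound the $1$-Wasserstein error of both approximations, extending the analysis of the noisy voter model by Aljovin, Jara and Xiang \cite{AJX}. Both papers compare generators on smooth test functions and then mollify, and the second step loses a power of $n$. Our aim is to find the true order of the error.

For Gaussian fluctuations with $a=\sqrt n$, the closest result is the strong approximation of Kurtz \cite{Kurtz}; see also \cite{Prodhomme}. It gives a pathwise error of order $n^{-1/2}\log n$ when the square roots of the rates are Lipschitz, a condition that typically fails at the boundary of the simplex. The same order appears in the equilibrium bounds of Barbour, Luczak and Xia \cite{BLX}, and in the martingale bounds of Fang, Koike and Su \cite{FKS} under ellipticity. For interacting diffusions, Bourguin and Spiliopoulos \cite{BS} reach $n^{-1/2}$ by Malliavin calculus.

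For nonlinear limits, Alfonsi, Jourdain and Kohatsu-Higa \cite{AJK} bound the Wasserstein error of the $N$-step Gaussian Euler scheme by $N^{-1}\sqrt{\log N}$, assuming uniform ellipticity. The couplings of Davie \cite{Davie} also require a nondegeneracy condition. Without ellipticity, Krylov \cite{Krylov} proves the rate $h^{1/2}$ for lattice schemes of mesh $h$ with Lipschitz data. That rate is sharp for his problem, in which the limit equation omits the covariance created by discretizing the drift. Here that covariance is retained. We know of no earlier Wasserstein bound of nearly first order in the mesh for general degenerate lattice chains.

\subsection{Main results: scaling regimes and quantitative bounds}
The table lists the orders of the errors. The column ``any rates'' uses the hypotheses of \cite{GX} or weaker ones. The column ``smooth rates'' adds Assumption~\ref{as:reg}, which holds in every example of \cite{GX}.

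\begin{center}\small
\begin{tabular}{lcccc}
 & \cite{GX} & any rates & smooth rates & lower bound\\ \hline
Central limit, $a=\sqrt n$ & $n^{-1/6}$ & $n^{-1/4}$ (sharp) & $n^{-1/2}$ & $n^{-1/2}$\\
Nonlinear diffusion & $n^{-1/3}$ & $n^{-1/2}$ & $n^{-1}\sqrt{\log n}$ & $n^{-1}$\\
\quad with pairwise balance & $n^{-1/2}$ & $n^{-3/4}$ & $n^{-1}\sqrt{\log n}$ & $n^{-1}$\\
Wright--Fisher, $\varepsilon_n=O(1/n)$ & $n^{-1/3}$ or $n^{-1/2}$ & $n^{-1}\log n$ & $n^{-1}\log n$ & $n^{-1}$
\end{tabular}
\end{center}

In the two middle rows our bounds hold in $W_2$. For smooth rates their logarithm disappears when the initial law is spread out.

For the central limit theorem we bound the error by a small multiple of itself plus the desired term, in the manner of Bolthausen \cite{Bolthausen}. A law of large numbers in Hellinger distance deals with the boundary.

For the nonlinear diffusion we smooth the law of the chain instead of the test function. The smoothed law is the marginal of an It\^o process. This device goes back to Gy\"ongy \cite{Gyongy} and is used in \cite{AJK}. The diffusion coefficient of that process is off by $1/n$ times the square root of a Fisher information, taken only along the directions in which the chain moves. This information is controlled by the production of entropy, and the total entropy available is $O(\log n)$. Ellipticity is therefore never needed. The commutator estimates involved are in the spirit of Le Bris and Lions \cite{LBL}.

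For Wright--Fisher limits we build a parametrix from the transition function of Ethier and Griffiths \cite{EG}. See \cite{EM} for the general regularity theory of such operators.

All our bounds concern time marginals. We do not know whether the logarithms can be removed for deterministic initial states, nor whether the exponents $1/2$ and $3/4$ in the middle rows are sharp.

\subsection{Applications of the main theorems}
The theorems apply to the noisy voter and Moran models at all the noise intensities considered in \cite{GX}, to Glauber dynamics for the $p$-spin Curie--Weiss model, and to autocatalytic reactions. In particular, on bounded time intervals the rate $n^{-1/2}$ of \cite{AJX} becomes $n^{-1}\log n$.

\subsection{Organization of the paper}
The results are stated in Section~\ref{sec:main}. They are proved in Section~\ref{sec:ode} for the ODE regime and in Section~\ref{sec:crit} for the critical regime. Section~\ref{sec:ex} treats the examples and the lower bounds. The appendices contain a smoothing kernel and some matrix inequalities.

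\medskip\noindent\textbf{Notations.}
We write $|\cdot|$ for the Euclidean or Frobenius norm, $\partial_v$ for the derivative in direction $v$, and $W_p(U,V)$ for the $p$-Wasserstein distance between the laws of $U$ and $V$. We fix $K\ge2$, $L\ge1$ and $T>0$. The constants $C,c>0$ depend only on these three numbers. Let $\cP\subset\R^K$ be the probability simplex and $\cP_n=\cP\cap n^{-1}\mathbb Z^K$. A function $g$ on $\cP$ is \emph{$C^{1,1}$-bounded} if it has a $C^1$ extension to a neighbourhood such that, on $\cP$, the quantities $|g|$, $|Dg|$ and $\Lip(Dg)$ are at most $L$.

\section{Framework and main results}\label{sec:main}

\subsection{Configuration process and empirical characteristics}
We use the model of \cite{GX}. When the empirical measure is $r$, each particle in state $k$ moves to state $l\ne k$ at rate $H^{(n)}_{k,l}(r)$. Given positive numbers $\alpha(n)$ and $\beta(n)$, let $\mu_t$ be the empirical measure at time $t/\alpha(n)$, and put $a=(n\alpha(n)/\beta(n))^{1/2}$.

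We identify the ordered pair $(k,l)$ with the vector $e=\se_l-\se_k$, where $(\se_k)$ is the standard basis. Define the \emph{fluxes}, the drift and the covariance by
\[
q_e(r)=q_{kl}(r)=\frac{r_kH^{(n)}_{k,l}(r)}{\beta(n)},\qquad
F=\frac n{a^2}\sum_e q_e\,e,\qquad G=\sum_e q_e\,ee^\top .
\]
Thus $F$ and $G$ are the normalized coefficients $\bar F^{(n)}$ and $\bar G^{(n)}$ of \cite{GX}. Dependence on $n$ is suppressed. The chain $\mu$ jumps by $e/n$ at rate $n^2a^{-2}q_e$. By Taylor's formula, its generator acts on $C^2$ functions by
\begin{equation}\label{eq:gen}
\cL g(r)=F(r)\cdot Dg(r)+a^{-2}\sum_e q_e(r)\int_0^1(1-w)\,\partial_e^2g(r+we/n)\,dw .
\end{equation}

\subsection{Scaling regimes}
Throughout, $|F|\le L$ and $\tr G\le L$ on $\cP$. In every regime $F$ is $L$-Lipschitz. Since $F_k\ge0$ on the face $r_k=0$, it follows that $F_k(r)\ge-\sqrt2Lr_k$. As the coordinates of $F$ sum to zero,
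\begin{equation}\label{eq:theta}
\theta(r):=F(r)+\lambda r\in\lambda\cP,\qquad\text{where }\lambda=1+\sqrt2L .
\end{equation}
The following condition is imposed only where stated.

\begin{assumption}[Smooth rates]\label{as:reg}
Every flux $q_e$ is $C^{1,1}$-bounded.
\end{assumption}

Since $q_{kl}+q_{lk}=-G_{kl}$, for smooth $G$ this restricts only the net currents $q_{kl}-q_{lk}$.

\subsection{The ODE regime}
\begin{assumption}[ODE regime]\label{as:ode}
We have $a\ge1$, the initial state $\mu_0$ is deterministic, $F$ is $C^{1,1}$-bounded, and $G$ is $L$-Lipschitz.
\end{assumption}

Let $\dot\rho_t=F(\rho_t)$ with $\rho_0=\mu_0$. This solution stays in $\cP$ \cite{GX}. Put $\zeta_t=a(\mu_t-\rho_t)$, and let
\[
dY_t=DF(\rho_t)Y_t\,dt+G(\rho_t)^{1/2}dW_t,\qquad Y_0=0 .
\]
Under Assumption~\ref{as:ode}, the bound of \cite{GX} on $W_1(\zeta_t,Y_t)$ is $C(a^{-1/2}+(a/n)^{1/3})$.

\begin{theorem}[Central limit approximation]\label{th:clt}
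Suppose that Assumption~\ref{as:ode} holds.
\begin{enumerate}
\item[(a)] We have $\displaystyle\sup_{t\le T}W_1(\zeta_t,Y_t)\le C\Big(a^{-1/2}+\frac an\log\Big(2+\frac na\Big)\Big)$.
\item[(b)] Under Assumption~\ref{as:reg}, $\displaystyle\sup_{t\le T}W_1(\zeta_t,Y_t)\le C\Big(\frac1a+\frac an\Big)$.
\end{enumerate}
\end{theorem}

When $a^2=O(n)$, these bounds are of order $a^{-1/2}$ and $a^{-1}$. Theorem~\ref{th:clt} is proved in Section~\ref{sec:ode}.

\subsection{The critical diffusion regime}
Here $\mu_0$ may be random. We compare $\mu$ with the solution of
\begin{equation}\label{eq:sde}
dX_t=F(X_t)\,dt+a^{-1}\Sigma(X_t)\,dW_t,\qquad \operatorname{Law}(X_0)=\operatorname{Law}(\mu_0).
\end{equation}

\begin{assumption}[Critical regime]\label{as:crit}
We have $L^{-1}\le a\le L$. The drift $F$ has an $L$-Lipschitz extension to $\R^K$. There is an $L$-Lipschitz matrix field $\Sigma$ on $\R^K$, possibly rectangular, with $|\Sigma|\le L$ and $\Sigma\Sigma^\top=G$ on $\cP$.
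\end{assumption}

In \cite{GX}, $F$ and $\Sigma$ have three bounded derivatives, or four in the balanced case. Let $\mathsf H$ denote Shannon entropy, and put
\[
\mathsf H_n=\log|\cP_n|-\mathsf H(\mu_0)\in[0,(K-1)\log(n+1)] .
\]

\begin{theorem}[Nonlinear diffusion approximation]\label{th:sde}
Suppose that Assumption~\ref{as:crit} holds, and let $\mathsf W=\sup_{t\le T}W_2(\mu_t,X_t)$.
\begin{enumerate}
\item[(a)] We have $\mathsf W\le Cn^{-1/2}$.
\item[(b)] If $G$ is $C^{1,1}$-bounded and $|q_{kl}-q_{lk}|\le L/n$ for all $k\neq l$, then $\mathsf W\le Cn^{-3/4}$.
\item[(c)] If Assumption~\ref{as:reg} holds, or if every $\sqrt{q_e}$ is $L$-Lipschitz, then
\[
\mathsf W\le \frac{C\sqrt{1+\mathsf H_n}}{n}\le\frac{C\sqrt{\log(n+1)}}{n}.
\]
\end{enumerate}
\end{theorem}

The last condition in (b) is the pairwise balance condition of \cite{GX}. For $K=2$ the fluxes are $\frac12(G_{11}\pm a^2F_1/n)$, so the hypotheses of \cite{GX} already imply those of (c). If $\mu_0$ has a bounded density with respect to the uniform law on $\cP_n$, then $\mathsf H_n$ is bounded and (c) gives $C/n$. Theorem~\ref{th:sde} is proved in Section~\ref{sec:sdeproof}.

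The Wright--Fisher coefficient $\Sigma(r)=[2(\diag r-rr^\top)]^{1/2}$ is not Lipschitz. With this coefficient and a Lipschitz drift satisfying \eqref{eq:theta}, equation \eqref{eq:sde} has a $\cP$-valued solution, unique in law \cite[Chapter 8, Theorem 2.8]{EK}. Put
\[
\varepsilon_n=\sup_{r\in\cP}\big|G(r)-2(\diag r-rr^\top)\big|,\qquad \delta_n=n^{-1}+\varepsilon_n .
\]

\begin{theorem}[Wright--Fisher approximation]\label{th:wf}
Suppose that $L^{-1}\le a\le L$ and that $F\in C^3(\cP)$ has derivatives of orders one to three bounded by $L$. For the Wright--Fisher diffusion $X$,
\[
\sup_{t\le T}W_1(\mu_t,X_t)\le C\delta_n\log(2+1/\delta_n).
\]
\end{theorem}

The bound in \cite{GX} is $C(n^{-1/3}+\varepsilon_n^{1/2})$, with $n^{-1/2}$ in place of $n^{-1/3}$ under pairwise balance. Theorem~\ref{th:wf} is proved in Section~\ref{sec:wf}.

\begin{remark}
Suppose that $a$ is replaced in \eqref{eq:sde} by some $a_\infty\in[L^{-1},L]$. In Theorem~\ref{th:sde} this adds $C|a^{-1}-a_\infty^{-1}|$, by the synchronous coupling. In Theorem~\ref{th:wf} it adds $|a^{-2}-a_\infty^{-2}|$ to $\delta_n$, as one sees by replacing $\beta(n)$ with $n\alpha(n)/a_\infty^2$.
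\end{remark}

\subsection{Lower bounds}
\begin{proposition}\label{pr:low}
Fix $t\in(0,T]$.
\begin{enumerate}
\item[(a)] In the ODE regime, $W_1(\zeta_t,Y_t)\ge a/(7n)$ whenever some coordinate of $Y_t$ has variance at least $(a/n)^2$.
\item[(b)] Let $a\to\infty$ with $a\le\sqrt n$. There are systems satisfying Assumptions~\ref{as:reg} and~\ref{as:ode} with $W_1(\zeta_t,Y_t)\ge c_t/a$ for large even $n$.
\item[(c)] There are systems satisfying Assumption~\ref{as:ode}, with $a=\sqrt n$, such that $W_1(\zeta_t,Y_t)\ge c_tn^{-1/4}$ for large $n$ divisible by four.
\item[(d)] In the setting of Theorem~\ref{th:sde} or Theorem~\ref{th:wf},
\[
\int_0^TW_1(\mu_s,X_s)\,ds\ge\frac cn\int_0^T\E|\Sigma(X_s)|^2\,ds-\frac C{n^2}.
\]
\end{enumerate}
\end{proposition}

Thus no critical system with nonvanishing noise has error $o(1/n)$. Proposition~\ref{pr:low} is proved in Section~\ref{sec:low}.

\section{The ODE regime: proofs}\label{sec:ode}
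In this section $h=a/n$, so that $\zeta$ jumps by $he$ at rate $h^{-2}q_e(\mu)$. The martingale part $M$ of $\mu$ has bracket $a^{-2}\int_0^t G(\mu_s)\,ds$. Gronwall's inequality therefore gives $\E|\zeta_t|^2\le C$, and likewise $\E|Y_t|^2\le C$.

\subsection{ODE approximation in Hellinger distance}
Square roots of vectors are taken coordinatewise.

\begin{lemma}\label{le:hell}
Under Assumptions~\ref{as:reg} and~\ref{as:ode}, for $t\le T$,
\[
\E\max_e\Big|\sqrt{q_e(\mu_t)}-\sqrt{q_e(\rho_t)}\Big|^2\le C(a^{-1}+h)^2 .
\]
\end{lemma}

\begin{proof}
Let $g$ be one of the nonnegative functions $q_e$ or $\theta_k$. We first show that
\begin{equation}\label{eq:glaeser}
\big|\sqrt{g(r)}-\sqrt{g(r')}\big|\le C\big|\sqrt r-\sqrt{r'}\big|,\qquad r,r'\in\cP .
\end{equation}
Let $y(w)$, $w\in\R$, be a unit-speed great circle through $\sqrt r$ and $\sqrt{r'}$. Its coordinatewise square stays in $\cP$. Hence $\phi(w)=g(y(w)^2)$ is nonnegative on the whole line, and $\phi'$ is $C$-Lipschitz. Minimizing $\phi(w)+z\phi'(w)+Cz^2/2\ge0$ over $z$ gives Glaeser's inequality $\phi'^2\le2C\phi$ \cite{Glaeser}. So $\sqrt\phi$ is Lipschitz, which proves \eqref{eq:glaeser}.

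Since $1/n=h/a$, it now suffices to bound $\mathcal H_t=\E|\sqrt{\mu_t}-\sqrt{\rho_t}|^2$ by $C(a^{-2}+n^{-1})$. Fix $k$ and write $\mu_t(k)=A_t+N_t$, where
\[
A_t=e^{-\lambda t}\mu_0(k)+\int_0^te^{-\lambda(t-s)}\theta_k(\mu_s)\,ds,\qquad N_t=\int_0^te^{-\lambda(t-s)}dM_s(k).
\]
The formula for $A_t$, with $\rho_s$ in place of $\mu_s$, gives $\rho_t(k)$. The triangle inequality in $\R\oplus L^2[0,t]$ and \eqref{eq:glaeser} therefore yield
\begin{equation}\label{eq:A}
\E\big|\sqrt{A_t}-\sqrt{\rho_t(k)}\big|^2\le C\int_0^t\mathcal H_s\,ds .
\end{equation}

Let $m_t=\E A_t=\E\mu_t(k)$. As $\theta_k\ge0$, we have $m_s\le Cm_t$ for $s\le t$, and $\int_0^t\E\theta_k(\mu_s)\,ds\le Cm_t$. The flux $q_{kl}$ is Lipschitz and vanishes on $r_k=0$, so
\[
G_{kk}=2\sum_{l\ne k}q_{kl}+\frac{a^2}nF_k\le Cr_k+\frac{a^2}n\theta_k .
\]
Consequently $\E N_t^2\le C(a^{-2}+n^{-1})m_t$.

For $x,A\ge0$ and $m>0$,
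\[
(\sqrt x-\sqrt A)^2\le 4(x-A)^2/m+(\sqrt A-\sqrt m)^2 .
\]
This is clear if $A\ge m/4$. Otherwise the left side is at most $|x-A|\le(x-A)^2/m+m/4$, and $m/4\le(\sqrt A-\sqrt m)^2$. Moreover $\sqrt{m_t}=\|\sqrt{A_t}\|_{L^2}$, so
\[
\|\sqrt{A_t}-\sqrt{m_t}\|_{L^2}\le2\|\sqrt{A_t}-\sqrt{\rho_t(k)}\|_{L^2}.
\]
If $m_t=0$, then $N_t=0$. In either case \eqref{eq:A} gives $\mathcal H_t\le C(a^{-2}+n^{-1})+C\int_0^t\mathcal H_s\,ds$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Linear diffusion approximation}
Fix $t\le T$, a scale $\ell>0$ and a $1$-Lipschitz function $f$. Let $\dot\Phi_s=-\Phi_sDF(\rho_s)$ with $\Phi_t=I$, so that $|\Phi_s|\le C$. For $s\le t$ put
\begin{gather*}
U_s=\Phi_s\zeta_s,\qquad V_s=\Phi_sY_s,\qquad v_e=\Phi_se,\qquad \sigma_e=\sqrt{q_e(\rho_s)},\\
\Gamma_s=\ell^2I+\int_s^t\Phi_wG(\rho_w)\Phi_w^\top\,dw,\qquad \kappa_e=|\Gamma_s^{-1/2}v_e|\le C/\ell .
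\end{gather*}
With $N$ a standard Gaussian vector, let $u(s,x)=\E f(x+\Gamma_s^{1/2}N)$. Then $\partial_su=-\frac12\sum_e\sigma_e^2\partial_{v_e}^2u$, and $V$ is a Gaussian martingale with covariance $\Gamma_0-\Gamma_s$.

\begin{lemma}\label{le:back}
For every vector $v$ and $0\le j\le3$, we have $|D\partial_v^ju(s,\cdot)|\le C|\Gamma_s^{-1/2}v|^j$. Moreover,
\begin{gather}
\int_0^t\sum_e\sigma_e^2\kappa_e^2\,ds\le C\log(2+1/\ell),\qquad
\int_0^t\sum_e\sigma_e^2\kappa_e^3\,ds\le C/\ell,\label{eq:kappa}\\
\E\int_0^t\sum_e\sigma_e^2\,|\partial_{v_e}^2u(s,V_s)|^2\,ds\le C.\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
The derivative bound follows from $Du=\E\,Df(x+\Gamma_s^{1/2}N)$ by $j$ Gaussian integrations by parts. For \eqref{eq:kappa}, integrate the identities
\[
\frac d{ds}\log\det\Gamma_s=-\sum_e\sigma_e^2\kappa_e^2,\qquad
\frac d{ds}\tr\Gamma_s^{-1/2}=\frac12\sum_e\sigma_e^2\,v_e^\top\Gamma_s^{-3/2}v_e ,
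\]
and use H\"older's inequality in the form $\kappa_e^3\le|v_e|\,v_e^\top\Gamma_s^{-3/2}v_e$. Finally, $Du(s,V_s)$ is a martingale bounded by one, with quadratic variation $\int\sum_e\sigma_e^2|D\partial_{v_e}u(s,V_s)|^2ds$. This gives \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
Define
\[
\psi_e(s,x)=\int_0^1(1-w)\big[\partial_{v_e}^2u(s,x+whv_e)-\partial_{v_e}^2u(s,x)\big]\,dw .
\]
By Lemma~\ref{le:back}, $|\psi_e|\le Ch\kappa_e^2$ and $|D\psi_e|\le Ch\kappa_e^3$. The drift of $\zeta$ differs from $DF(\rho)\zeta$ by at most $C|\zeta|^2/a$. Also $|u(t,\cdot)-f|\le C\ell$ and $|u(0,0)-\E f(Y_t)|\le C\ell$. Dynkin's formula for $u(s,U_s)$ therefore gives
\begin{equation}\label{eq:dynkin}
|\E f(\zeta_t)-\E f(Y_t)|\le C(\ell+a^{-1})+|\mathcal E|,
\end{equation}
where
\[
\mathcal E=\E\int_0^t\sum_e\Big[\tfrac12\big(q_e(\mu_s)-\sigma_e^2\big)\partial_{v_e}^2u+q_e(\mu_s)\psi_e\Big](s,U_s)\,ds .
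\]

(a) The terms with $\partial_{v_e}^2u$ sum to $\frac12\tr[\Phi_s(G(\mu_s)-G(\rho_s))\Phi_s^\top D^2u]$, which is at most $C|\zeta_s|/(a\ell)$ in absolute value. For the others,
\[
\sum_eq_e(\mu_s)\kappa_e^2=\tr\big[\Gamma_s^{-1}\Phi_sG(\mu_s)\Phi_s^\top\big]\le\sum_e\sigma_e^2\kappa_e^2+\frac{C|\zeta_s|}{a\ell^2}.
\]
Hence $|\mathcal E|\le C\big[(a\ell)^{-1}+h\log(2+1/\ell)+h/(a\ell^2)\big]$. Take $\ell=a^{-1/2}+h$.

(b) Let $\mathsf D=\sup_{s\le T}W_1(\zeta_s,Y_s)<\infty$, so that $W_1(U_s,V_s)\le C\mathsf D$. Put $\delta=a^{-1}+h$ and assume $\ell\ge\delta$. Write $\mathcal E=\mathcal E_1+\mathcal E_2$, where the integrands of $\mathcal E_1$ and $\mathcal E_2$ are
\[
\sum_e\big(q_e(\mu_s)-\sigma_e^2\big)\,\omega_e\quad\text{and}\quad\sum_e\sigma_e^2\psi_e,\qquad\text{with }\omega_e=\tfrac12\partial_{v_e}^2u+\psi_e .
\]

We begin with $\mathcal E_1$. The function $|\partial_{v_e}^2u|^2$ is $C\kappa_e^3$-Lipschitz in $x$, and $\psi_e^2\le Ch^2\kappa_e^3/\ell$. So \eqref{eq:kappa} and \eqref{eq:energy} give
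\[
\E\int_0^t\sum_e\sigma_e^2\,\omega_e(s,U_s)^2\,ds\le C(1+\mathsf D/\ell).
\]
Let $\Delta_s=\max_e|\sqrt{q_e(\mu_s)}-\sigma_e|$. Then $|q_e(\mu_s)-\sigma_e^2|\le2\sigma_e\Delta_s+\Delta_s^2$, and $\E\Delta_s^2\le C\delta^2$ by Lemma~\ref{le:hell}. Since $\omega_e$ is half an average of values of $\partial_{v_e}^2u$, we have $|\omega_e|\le C/\ell$. By the Cauchy--Schwarz inequality,
\[
|\mathcal E_1|\le C\delta(1+\mathsf D/\ell)^{1/2}+C\delta^2/\ell\le C\delta(1+\mathsf D/\ell).
\]

In $\mathcal E_2$, replacing $U_s$ by $V_s$ costs at most $Ch\mathsf D/\ell$, by \eqref{eq:kappa}. Since $\E u(s,V_s+z)=u(0,z)$ for every $z$, Lemma~\ref{le:back} at time zero gives $|\E\psi_e(s,V_s)|\le Ch|\Gamma_0^{-1/2}v_e|^2$. Furthermore,
\[
\int_0^t\sum_e\sigma_e^2|\Gamma_0^{-1/2}v_e|^2\,ds=\tr\big[\Gamma_0^{-1}(\Gamma_0-\ell^2I)\big]\le K .
\]
Thus $|\mathcal E_2|\le Ch(1+\mathsf D/\ell)$.

Taking the supremum over $f$ and $t$ in \eqref{eq:dynkin}, we find $\mathsf D\le C_0\ell+C_0\delta\mathsf D/\ell$ for all $\ell\ge\delta$, with $C_0\ge1$ independent of $\ell$. The choice $\ell=2C_0\delta$ gives $\mathsf D\le4C_0^2\delta$.
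\end{proof}

\section{Critical regime: nonlinear diffusion approximation}\label{sec:crit}
In this section $h=1/n$. Until Section~\ref{sec:wf}, Assumption~\ref{as:crit} is in force. Replacing $\beta(n)$ by $n\alpha(n)$ changes only the constants, so we assume $a=1$. By Lemma~\ref{le:mat}(i), the field $(\Sigma\Sigma^\top)^{1/2}$ is Lipschitz. Using it in place of $\Sigma$ does not change the law of $X$, so we also assume that $\Sigma$ is symmetric and nonnegative definite.

\subsection{Cuts and the regularity of the fluxes}
For a set $A$ of states, let $\partial A$ be the set of ordered pairs with exactly one entry in $A$. On $\cP$ we have $|\Sigma\mathbf 1_A|^2=\sum_{e\in\partial A}q_e$. Define
\[
\gamma_e(r)=\min\{|\Sigma(r)\mathbf 1_A|:\ e\in\partial A\},\qquad r\in\cP .
\]
This function is bounded and Lipschitz, and $q_e+q_{-e}\le\gamma_e^2$.

\begin{lemma}\label{le:cut}
For $r,r'\in\cP$ and $v\in\R^K$,
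\begin{align}
\gamma_e(r)^2(e\cdot v)^2&\le K^2\,v^\top G(r)v,\label{eq:cut}\\
|q_e(r')-q_e(r)|&\le C\big(|r'-r|+\eta\big)\big(\gamma_e(r)+|r'-r|\big),\label{eq:rough}
\end{align}
where $\eta=1$, $\eta=n^{-1/2}$ and $\eta=0$ in cases (a), (b) and (c) of Theorem~\ref{th:sde}, respectively.
\end{lemma}

\begin{proof}
Let $e=(k,l)$, with $v_k\ne v_l$. Between $v_k$ and $v_l$ there are two consecutive values of $v$ at distance at least $|e\cdot v|/K$. Let $A$ be the set of states whose values lie below this gap. Then $e\in\partial A$, and $|e'\cdot v|\ge|e\cdot v|/K$ for all $e'\in\partial A$. This proves \eqref{eq:cut}.

The case $\eta=1$ of \eqref{eq:rough} follows from $0\le q_e\le C\gamma_e$. If $\sqrt{q_e}$ is Lipschitz, the case $\eta=0$ follows from $\sqrt{q_e}\le\gamma_e$.

In the remaining cases, put $w_e=q_e$ under Assumption~\ref{as:reg}, and $w_e=(q_e+q_{-e})/2=-G_{kl}/2$ in case (b). These functions are nonnegative and $C^{1,1}$-bounded, and $\sum_{e\in\partial A}w_e=|\Sigma\mathbf 1_A|^2$. Fix $r$ and $e$, let $A$ attain the minimum $\gamma=\gamma_e(r)$, and let $v\in\cP-r$. For $e'\in\partial A$ and $0<\tau\le1$,
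\[
0\le w_{e'}(r+\tau v)\le\gamma^2+\tau\,\partial_vw_{e'}(r)+C\tau^2 .
\]
Take $\tau=\gamma\wedge1$, or let $\tau\downarrow0$ if $\gamma=0$. This gives $\partial_vw_{e'}(r)\ge-C\gamma$. On the other hand $|\Sigma(r+\tau v)\mathbf 1_A|^2\le(\gamma+C\tau)^2$, so the sum of these derivatives over $\partial A$ is at most $C\gamma$. Hence $|\partial_vw_e(r)|\le C\gamma$.

Taking differences gives the same bound for $v=\se_i-\se_j$. By linearity, $|\partial_vw_e(r)|\le C\gamma|v|$ whenever the coordinates of $v$ sum to zero. Taylor's formula now gives \eqref{eq:rough} for $w_e$, with $\eta=0$. In case (b) it remains to note that $|q_e-w_e|\le\min(L/n,\gamma_e^2)\le Cn^{-1/2}\gamma_e$.
\end{proof}

We extend $q_e$ and $\gamma_e$ to $\R^K$ by composing with the nearest-point projection onto $\cP$.

\subsection{The smoothed empirical measure}
Let $\varphi$ and $\chi$ be as in Lemma~\ref{le:ker}. For any function $g$ write $g_\ell=\ell^{-K}g(\cdot/\ell)$. Let $\ell\ge h$, and let $\xi$ have density $\varphi$ and be independent of $\mu$. The density of $\mu_t+\ell\xi$ is
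\[
p(y)=p(t,y)=\E\varphi_\ell(y-\mu_t).
\]
By Lemma~\ref{le:ker}, with $\langle z\rangle=(1+|z|^2)^{1/2}$,
\begin{equation}\label{eq:p}
p=\chi_\ell*p,\qquad p(y-z)\le C\langle z/\ell\rangle^{K+3}p(y),\qquad |Dp|\le Cp/\ell .
\end{equation}
Define
\[
\varphi^e_\ell(x)=\int_0^12(1-w)\varphi_\ell(x-whe)\,dw,\qquad p^e(y)=\E\varphi_\ell^e(y-\mu_t).
\]
The same lemma gives
\begin{equation}\label{eq:phie}
|\varphi^e_\ell-\varphi_\ell|\le C(h/\ell)\varphi_\ell,\qquad|\partial_e\varphi_\ell^e|\le C\varphi_\ell/\ell .
\end{equation}

Let $\E_y$ denote conditional expectation given $\mu_t+\ell\xi=y$, that is, $\E_y[\,\cdot\,]=\E[\,\cdot\,\varphi_\ell(y-\mu_t)]/p(y)$. Put $d(y)^2=\E_y|\mu_t-y|^2$. By \eqref{eq:rough} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:d}
\int d^2p\,dy\le C\ell^2,\qquad \E_y|q_e(\mu_t)-q_e(y)|\le C(d+\eta)(\gamma_e+d).
\end{equation}

Applying \eqref{eq:gen} to $r\mapsto\varphi_\ell(y-r)$ gives the exact Fokker--Planck equation
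\begin{equation}\label{eq:fp}
\partial_tp=-\operatorname{div}(\tilde Fp)+\frac12\sum_e\partial_e^2(\tilde q_ep),
\end{equation}
where
\[
\tilde F(y)=\E_yF(\mu_t),\qquad \tilde q_e(y)=\frac{\E[q_e(\mu_t)\varphi^e_\ell(y-\mu_t)]}{p(y)}\ge0 .
\]
These coefficients are bounded, and $|\tilde F-F|\le Cd$. The central quantity is the weighted Fisher information
\[
\cI=\cI(t)=\sum_e\int\gamma_e^2\,\frac{|\partial_ep|^2}p\,dy .
\]

\begin{lemma}\label{le:avg}
For every $e$,
\[
\int\gamma_e^2\,\frac{|p^e-p|^2+\ell^2|\partial_ep^e-\partial_ep|^2}{p}\,dy\le Ch^2(\cI+1).
\]
\end{lemma}

\begin{proof}
Put $v=\partial_ep$ and $k(z)=\langle z\rangle^{-2K-6}$. Since $v=\chi_\ell*v$ and $\chi$ is a Schwartz function, for $0\le w\le h$ we have
\[
|v(y-we)|\le C\,(k_\ell*|v|)(y),\qquad |v(y-we)-v(y)|\le C(h/\ell)\,(k_\ell*|v|)(y).
\]
So $|p^e-p|$ and $\ell|\partial_ep^e-\partial_ep|$ are both at most $Ch\,k_\ell*|v|$. Now $(k_\ell*|v|)^2\le Ck_\ell*v^2$, and by \eqref{eq:p}
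\[
\frac{\gamma_e(y)^2}{p(y)}\le C\langle z/\ell\rangle^{K+3}\,\frac{\gamma_e(y-z)^2+|z|^2}{p(y-z)} .
\]
Integrating against $k_\ell(z)v(y-z)^2\,dy\,dz$ gives
\[
\int\gamma_e^2\,\frac{(k_\ell*|v|)^2}p\,dy\le C\cI+C\ell^2\int\frac{v^2}p\,dy\le C(\cI+1).\qedhere
\]
\end{proof}

\subsection{Entropy production}
\begin{lemma}\label{le:ent}
There is $A_0=A_0(K,L)\ge1$ such that, for $\ell\ge A_0h$,
\[
\int_0^T\cI(t)\,dt\le C\Big(\frac{\eta^2}{\ell^2}+\frac\ell h+\mathsf H_n\Big).
\]
\end{lemma}

\begin{proof}
Let $S(t)=-\int p\log p\,dy$. The density $p$ is a finite mixture of translates of $\varphi_\ell$, with weights that are $C^1$ in time. So it is comparable to $\langle y\rangle^{-K-3}$, and all terms in \eqref{eq:fp} decay at least as fast. We may therefore differentiate under the integral and integrate by parts:
\[
S'=-\int\tilde F\cdot Dp\,dy+\frac12\sum_e\int\partial_e(\tilde q_ep)\,\frac{\partial_ep}p\,dy .
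\]
The first integral is bounded in absolute value by
\[
\Big|\int p\operatorname{div}F\,dy\Big|+\frac C\ell\int d\,p\,dy\le C .
\]
For the second, write
\[
\partial_e(\tilde q_ep)=q_e\,\partial_ep+q_e\,(\partial_ep^e-\partial_ep)+R_e,
\]
where $R_e(y)=\E[(q_e(\mu_t)-q_e(y))\,\partial_e\varphi^e_\ell(y-\mu_t)]$. We estimate the three contributions in turn.

By \eqref{eq:cut}, the first satisfies $\sum_e\int q_e|\partial_ep|^2/p\,dy\ge K^{-4}\cI$. By Lemma~\ref{le:avg} and $q_e\le\gamma_e^2$, the second is at most $C(h/\ell)(\cI+1)$ in absolute value. For the third, \eqref{eq:phie} and \eqref{eq:d} give $|R_e|\le C\ell^{-1}(d+\eta)(\gamma_e+d)p$. Therefore
\begin{align*}
\int|R_e|\frac{|\partial_ep|}p\,dy&\le\frac C\ell\int(d+\eta)\gamma_e|\partial_ep|\,dy+\frac C{\ell^2}\int(d+\eta)\,d\,p\,dy\\
&\le C(1+\eta/\ell)(\sqrt{\cI}+1).
\end{align*}
If $A_0$ is large enough, Young's inequality now gives
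\begin{equation}\label{eq:Sprime}
S'\ge c\,\cI-C(1+\eta^2/\ell^2).
\end{equation}

It remains to bound $S(T)-S(0)$. Computing the mutual information of $\mu_t$ and $\mu_t+\ell\xi$ in two ways gives
\[
S(t)=-\int\varphi_\ell\log\varphi_\ell\,dy+\mathsf H(\mu_t)-\mathsf H(\mu_t\mid\mu_t+\ell\xi).
\]
Let $J=\lfloor n\ell\xi\rfloor\in\mathbb Z^K$, with integer parts taken coordinatewise. Since $n\mu_0=\lfloor n(\mu_0+\ell\xi)\rfloor-J$,
\[
\mathsf H(\mu_0\mid\mu_0+\ell\xi)\le\mathsf H(J)\le\E|J|+\log\sum_{x\in\mathbb Z^K}e^{-|x|}\le C\ell/h .
\]
As $\mathsf H(\mu_T)\le\log|\cP_n|$, we get $S(T)-S(0)\le\mathsf H_n+C\ell/h$. Now integrate \eqref{eq:Sprime}.
\end{proof}

\subsection{Proof of the nonlinear diffusion approximation}\label{sec:sdeproof}
We use the superposition principle \cite[Theorem~2.6]{Figalli}. It states that a weakly continuous curve of probability measures solving a Fokker--Planck equation with bounded Borel coefficients is the curve of marginals of a solution of the associated martingale problem. Such a solution is a weak solution of the corresponding SDE \cite[Theorem~21.7]{Kallenberg}.

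\begin{proof}[Proof of Theorem~\ref{th:sde}]
Let $\ell\ge A_0h$ and $\tilde G=\sum_e\tilde q_e\,ee^\top$. By \eqref{eq:fp}, there is a weak solution of
\[
d\tilde X_t=\tilde F(t,\tilde X_t)\,dt+\tilde G(t,\tilde X_t)^{1/2}dW_t
\]
such that $\tilde X_t$ has density $p(t,\cdot)$. Using independent randomness, choose $X_0$ so that $(X_0,\tilde X_0)$ has the law of $(\mu_0,\mu_0+\ell\xi)$. Solve \eqref{eq:sde} with the same $W$. Since $W_2(\mu_t,\tilde X_t)\le C\ell$, It\^o's isometry and Gronwall's inequality give
\begin{equation}\label{eq:couple}
\mathsf W^2\le C\ell^2+C\int_0^T\!\!\int\Big(|\tilde F-F|^2+|\tilde G^{1/2}-\Sigma|^2\Big)p\,dy\,dt .
\end{equation}

We compare both matrices with $\hat G(y)=\E_yG(\mu_t)=\sum_e\hat q_e\,ee^\top$, where $\hat q_e=\E_yq_e(\mu_t)$. By Lemma~\ref{le:mat}(iii),
\[
|\hat G^{1/2}-\Sigma(y)|^2\le\E_y|\Sigma(\mu_t)-\Sigma(y)|^2\le Cd^2 .
\]
Next,
\[
\tilde q_e-\hat q_e=q_e(y)\frac{p^e-p}p+\E_y\Big[\big(q_e(\mu_t)-q_e(y)\big)\frac{\varphi^e_\ell-\varphi_\ell}{\varphi_\ell}(y-\mu_t)\Big].
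\]
So \eqref{eq:phie} and \eqref{eq:d} give
\[
|\tilde q_e-\hat q_e|\le C(\gamma_e+d)\,\epsilon_e,\qquad \epsilon_e:=\gamma_e\frac{|p^e-p|}p+\frac h\ell(d+\eta).
\]

Let $B=\hat G+d^2I$. This matrix is invertible for almost every $y$, because $d$ vanishes at no more than one point. Use $\gamma_e(y)\le\gamma_e(\mu_t)+C|\mu_t-y|$, apply \eqref{eq:cut} at $\mu_t$, and average under $\E_y$. The result is
\[
(\gamma_e+d)^2(e\cdot v)^2\le Cv^\top Bv,\qquad v\in\R^K .
\]
With $v=B^{-1}e$ this reads $(\gamma_e+d)|B^{-1/2}e|\le C$. Lemma~\ref{le:mat}(ii) now gives
\[
|\tilde G^{1/2}-\hat G^{1/2}|\le Cd+C\sum_e|\tilde q_e-\hat q_e|\,|B^{-1/2}e|\le Cd+C\sum_e\epsilon_e .
\]

Insert these bounds in \eqref{eq:couple}, and use \eqref{eq:d} and Lemmas~\ref{le:avg} and~\ref{le:ent}. We obtain
\[
\mathsf W^2\le C\Big(\ell^2+\frac{h^2\eta^2}{\ell^2}+h^2\int_0^T\cI\,dt\Big)\le C\Big(\ell^2+\frac{h^2\eta^2}{\ell^2}+h^2\mathsf H_n\Big).
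\]
The choice $\ell=A_0(h+\sqrt{h\eta})$ gives $\mathsf W^2\le C\big(h\eta+h^2(1+\mathsf H_n)\big)$. The three values of $\eta$ in Lemma~\ref{le:cut} give (a), (b) and (c).
\end{proof}

\subsection{Wright--Fisher diffusion approximation}\label{sec:wf}
Replacing $\alpha(n)$ by $\beta(n)/n$ multiplies time and $F$ by bounded factors, so again we assume $a=1$. All derivatives are taken along the simplex, and $e=(k,l)$. With $\theta$ as in \eqref{eq:theta}, the generator of $X$ is
\[
\cB=\sum_{k<l}r_kr_l\,\partial_e^2+(\theta(r)-\lambda r)\cdot D .
\]

Let $Q^\vartheta_\tau$ be the semigroup obtained when $\theta(r)$ is replaced by a constant $\vartheta\in\lambda\cP$. It is explicit \cite[Theorem~1.1]{EG}:
\begin{equation}\label{eq:EG}
Q^\vartheta_\tau f(r)=\E f\big(\mathrm{Dirichlet}(\vartheta+N)\big).
\end{equation}
Here $N$ is multinomial with $M_\tau$ trials and probabilities $r$. The process $M$ is a pure death process started from infinity, with death rate $m(m+\lambda-1)$ in state $m$. The variable $M_\tau$ has all moments. Since the death rate is at least $m^2$, Jensen's inequality gives $\E M_\tau\le1/\tau$.

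\begin{lemma}\label{le:par}
Let $f$ be a polynomial that is $1$-Lipschitz on $\cP$ and vanishes somewhere on $\cP$. Put $u_\tau(r)=Q_\tau^{\theta(r)}f(r)$. For $0<\tau\le T+1$,
\[
|u_\tau-f|\le C\sqrt\tau,\qquad |D^2u_\tau|+r_kr_l|\partial_e^3u_\tau|\le\frac C\tau,\qquad \Lip(\cB u_\tau-\partial_\tau u_\tau)\le\frac C{\sqrt\tau}.
\]
\end{lemma}

\begin{proof}
The first bound holds because the frozen diffusions have bounded coefficients. Their generators preserve polynomials of bounded degree, so $U(\vartheta,r)=Q^\vartheta_\tau f(r)$ is smooth in $(\tau,\vartheta,r)$.

Let $\tilde f$ be the $1$-homogeneous extension of $f$ to $[0,\infty)^K$, which is $C$-Lipschitz. For $x\in[0,\infty)^K$ let $\phi(x)=\E\tilde f(Z_x)$, where $Z_x$ has independent gamma coordinates with shapes $x_k$. The sum of these coordinates is independent of their proportions, so \eqref{eq:EG} becomes
\begin{equation}\label{eq:U}
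U(\vartheta,r)=\E\,\frac{\phi(\vartheta+N)}{\lambda+M_\tau}.
\end{equation}

We claim that $|D^j\phi|\le C_j$ for every $j\ge1$. By mollification we may assume that $\tilde f$ is smooth. The gamma process has L\'evy measure $z^{-1}e^{-z}dz$. Hence a partial derivative of $\phi$ of order $j$ is the expectation of a mixed difference of $\tilde f$, with steps $z_1,\dots,z_j$, integrated against $\prod_i z_i^{-1}e^{-z_i}dz_i$. This difference is at most $C_j\min_iz_i\le C_j\prod_iz_i^{1/j}$. The integral therefore converges, which proves the claim.

Next let $b_\nu(r)$ be the multinomial probabilities, and let $P=\sum_{|\nu|=m}c_\nu b_\nu$ be a Bernstein polynomial of degree $m$. Then
\begin{equation}\label{eq:bern}
\partial_eP=m\sum_{|\nu|=m-1}(c_{\nu+\se_l}-c_{\nu+\se_k})\,b_\nu .
\end{equation}
With $s_\nu=\nu_l/r_l-\nu_k/r_k$, we also have
\[
\partial_eb_\nu=s_\nu b_\nu,\qquad \partial_e^2b_\nu=(s_\nu^2-\nu_l/r_l^2-\nu_k/r_k^2)b_\nu,\qquad \sum_{|\nu|=m} s_\nu^2b_\nu=\frac m{r_k}+\frac m{r_l}.
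\]
If all $|c_\nu|\le1$, it follows that
\[
|\partial_eP|\le2m,\qquad r_kr_l|\partial_eP|\le\sqrt m,\qquad r_kr_l|\partial_e^2P|\le2m .
\]

Let $0\le j\le3$. By \eqref{eq:U}, \eqref{eq:bern} and the claim, $D_\vartheta^jD_rU$ is a mixture of Bernstein polynomials of degree less than $M_\tau$, with coefficients bounded by $C$. Since $\E M_\tau\le1/\tau$,
\begin{gather*}
|D^j_\vartheta U|+|D_\vartheta^jD_rU|\le C,\qquad r_kr_l|D_\vartheta^j\partial_eD_rU|\le C/\sqrt\tau,\\
|D_\vartheta^jD_r^2U|+r_kr_l|D_\vartheta^j\partial_e^2D_rU|\le C/\tau .
\end{gather*}
The chain rule for $u_\tau(r)=U(\theta(r),r)$ gives the second bound of the lemma. It also gives
\[
\cB u_\tau-\partial_\tau u_\tau=\sum_{k<l}r_kr_l\Big(2D_\vartheta\partial_eU[\partial_e\theta]+D_\vartheta^2U[\partial_e\theta,\partial_e\theta]\Big)+D_\vartheta U[\cB\theta].
\]
Differentiate once more. The only terms with two $r$-derivatives of $U$ are bounded multiples of $r_kr_lD_\vartheta\partial_eD_rU$. This proves the third bound.
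\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wf}]
We may assume that $\delta=\delta_n\le1$. Let $f$ and $u_\tau$ be as in Lemma~\ref{le:par}. By \eqref{eq:gen}, for $r\in\cP_n$,
\begin{align*}
(\cL-\cB)u_\tau(r)={}&\frac12\sum_{k<l}(q_{kl}+q_{lk}-2r_kr_l)\,\partial_e^2u_\tau(r)\\
&+\sum_eq_e(r)\int_0^1(1-w)\big[\partial_e^2u_\tau(r+whe)-\partial_e^2u_\tau(r)\big]dw .
\end{align*}
Here $|q_{kl}+q_{lk}-2r_kr_l|\le\varepsilon_n$. If $q_e(r)>0$, the segment from $r$ to $r+he$ lies in $\cP$, and $q_e(r)\le2\min r'_kr'_l+C\delta$, where the minimum is over $r'$ in that segment. Bound the bracket by the third derivative for the first part of this sum, and by $2\sup|\partial_e^2u_\tau|$ for the second. Lemma~\ref{le:par} then gives $|(\cL-\cB)u_\tau|\le C\delta/\tau$.

Put $g_\tau=\cB u_\tau-\partial_\tau u_\tau$ and $\tau=t-s+\delta^2$. Dynkin's formula for the two processes gives
\[
\E u_{\delta^2}(\mu_t)-\E u_{\delta^2}(X_t)=\int_0^t\Big(\E(\cL-\cB)u_\tau(\mu_s)+\E g_\tau(\mu_s)-\E g_\tau(X_s)\Big)ds .
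\]
Up to constants, the admissible $f$ are uniformly dense in the $1$-Lipschitz functions on $\cP$. Hence
\[
W_1(\mu_t,X_t)\le C\delta\log(2+1/\delta)+C\int_0^t\frac{W_1(\mu_s,X_s)}{\sqrt{t-s}}\,ds .
\]
Iterate this inequality once and apply Gronwall's inequality.
\end{proof}

\section{Examples and applications}\label{sec:ex}
The first three classes of models are those of \cite[Section~5]{GX}. Their parameters are fixed, and $\beta(n)=1$.

\subsection{Noisy voter and Moran models}
Let $H^{(n)}_{k,l}(r)=(1+s_l\gamma_n/n)r_l+b_l\gamma_n/n$ and $\alpha(n)=\gamma_n/n$, so that $a=\sqrt{\gamma_n}$. The noisy voter model is the case $K=2$, $s=0$. If $\gamma_n=O(n)$, the fluxes and $F$ are polynomials with bounded coefficients.

When $\gamma_n\to\infty$, Theorem~\ref{th:clt}(b) gives the error $C\gamma_n^{-1/2}$, in place of $C(\gamma_n^{-1/4}+\gamma_n^{1/6}n^{-1/3})$. When $\gamma_n$ has a finite positive limit, $\varepsilon_n=O(1/n)$, and Theorem~\ref{th:wf} gives $Cn^{-1}\log(n+1)$ in place of $Cn^{-1/2}$.

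\subsection{Glauber dynamics for the $p$-spin Curie--Weiss model}
Here $a=\sqrt n$. Each heat-bath rate is the logistic function of a polynomial in $r$, whose degree and coefficients are bounded in $n$. Theorem~\ref{th:clt}(b) gives $Cn^{-1/2}$ in place of $Cn^{-1/6}$, at every temperature and external field.

\subsection{Autocatalytic reactions with mutations}
For unbalanced conversion, $H^{(n)}_{k,l}(r)=c_{kl}r_kr_l+b_lr_k/n$ and $a=\sqrt n$. The central limit error is again at most $Cn^{-1/2}$. For balanced conversion, $H^{(n)}_{k,l}(r)=c_{kl}r_kr_l^2+b_l/n$ with $c$ symmetric, and $a=1$. A smooth factor $\Sigma$ is constructed in \cite{GX}, and the fluxes are polynomials. Theorem~\ref{th:sde}(c) gives $Cn^{-1}\sqrt{\log(n+1)}$ in $W_2$, in place of $Cn^{-1/2}$ in $W_1$.

\subsection{Optimality of the rates}\label{sec:low}
\begin{proof}[Proof of Proposition~\ref{pr:low}]
(a) Let $h=a/n$, and let $k$ be the coordinate in question. The function
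\[
f(x)=\frac h{2\pi}\Big(1-\cos\frac{2\pi(x_k+a\rho_t(k))}h\Big)
\]
is $1$-Lipschitz and vanishes at $\zeta_t$. Since $Y_t$ is Gaussian, $\E f(Y_t)\ge h(1-e^{-2\pi^2})/(2\pi)\ge h/7$.

(b) Take $K=2$, $q_{12}=r_1r_2$, $q_{21}=(1+a^2/n)r_1r_2$ and $\mu_0=(\frac12,\frac12)$. Then $F_1=r_1(1-r_1)$, and $z(s)=\E\zeta_s(1)$ satisfies
\[
z'=(1-2\rho_s(1))z-a^{-1}\E\zeta_s(1)^2,\qquad z(0)=0 .
\]
The variance of $Y_s(1)$ is bounded below on $[t/2,t]$. By Theorem~\ref{th:clt}, so is $\E|\zeta_s(1)|$ for large $n$. Hence $z(t)\le-c_t/a$, whereas $\E Y_t=0$.

(c) Take $K=4$ and $\mu_0$ uniform. Let $q_{12}=r_1$, $q_{21}=r_2$ and $q_{34}=q_{43}=r_3r_4|r_1-r_2|$, with no other transitions. Then $F$ is linear, $G$ is Lipschitz, $\rho$ is constant and $Y_t(3)=0$. The process $Z=\zeta(3)$ is a martingale with jumps $\pm n^{-1/2}$ and bracket
\[
\langle Z\rangle_t=2\int_0^t\Big(\frac1{16}-\frac{Z_s^2}n\Big)|\mu_s(1)-\mu_s(2)|\,ds .
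\]
The variable $n(\mu_s(1)-\mu_s(2))$ is a centered sum of $n/2$ independent signs, each of variance $1-e^{-4s}$. Therefore $\E Z_t^2\ge c_tn^{-1/2}$ for large $n$, and $\E\langle Z\rangle_t^2\le C/n$. The Burkholder--Rosenthal inequality gives $\E Z_t^4\le C(\E\langle Z\rangle_t^2+n^{-2})\le C/n$. By H\"older's inequality,
\[
\E|Z_t|\ge(\E Z_t^2)^{3/2}(\E Z_t^4)^{-1/2}\ge c_tn^{-1/4}.
\]

(d) Let $\omega=2\pi n$ and $g_k=(\Sigma\Sigma^\top)_{kk}(X_s)\le C$. It\^o's formula for $\cos\omega X_s(k)$ gives $\int_0^T\E[g_k\cos\omega X_s(k)]\,ds\le C/n$. Hence
\[
\int_0^T\E g_k\,ds\le C\int_0^T\E[1-\cos\omega X_s(k)]\,ds+\frac Cn .
\]
The function $1-\cos\omega x_k$ is $\omega$-Lipschitz and vanishes on $\cP_n$. So the integrand on the right is at most $\omega W_1(\mu_s,X_s)$. Sum over $k$.
\end{proof}

\appendix
\section{A regularization kernel}
The smoothing kernel must not detect oscillations at the lattice period, since the chain does not damp them. We therefore take it band-limited.

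\begin{lemma}\label{le:ker}
There are a smooth probability density $\varphi$ on $\R^K$ and a real Schwartz function $\chi$ such that $\varphi=\chi*\varphi$ and $c\langle x\rangle^{-K-3}\le\varphi(x)\le C\langle x\rangle^{-K-3}$. Moreover, $\varphi$ has a finite second moment, and
\[
\varphi(x-z)\le C\langle z\rangle^{K+3}\varphi(x),\qquad|D^j\varphi|\le C_j\varphi .
\]
\end{lemma}

\begin{proof}
Let $\psi\ne0$ be a real Schwartz function with compactly supported Fourier transform. Let $\varphi$ be the multiple of $\psi^2*\langle\cdot\rangle^{-K-3}$ with integral one. The inequality $\langle x\rangle\le\sqrt2\langle x-z\rangle\langle z\rangle$ gives the two-sided bound and the bound on translates. The Fourier transform of $\varphi$ has compact support, so we can choose $\chi$ with Fourier transform equal to one on that support. Finally $D^j\varphi=D^j\chi*\varphi$, and the bound on translates gives $|D^j\varphi|\le C_j\varphi$.
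\end{proof}

\section{Auxiliary lemma}
Part (i) below is due to Araki and Yamagami \cite{AY}. A form of (ii) is used in the same way by Eldan, Mikulincer and Zhai \cite{EMZ}.

\begin{lemma}\label{le:mat}
Let $A$ and $B$ be nonnegative definite $K\times K$ matrices.
\begin{enumerate}
\item[(i)] For matrices $P,R$ of the same size, $|(PP^\top)^{1/2}-(RR^\top)^{1/2}|\le\sqrt2\,|P-R|$.
\item[(ii)] For $d>0$, $|A^{1/2}-B^{1/2}|\le|(A-B)(B+d^2I)^{-1/2}|+2\sqrt K\,d$.
\item[(iii)] If $A$ is random and bounded, then $|(\E A)^{1/2}-B^{1/2}|^2\le\E|A^{1/2}-B^{1/2}|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A'$ and $B'$ be symmetric, with orthonormal eigenvectors $x_i,y_j$ and eigenvalues $a_i,b_j$. For any function $g$,
\[
x_i^\top\big(g(A')-g(B')\big)y_j=\big(g(a_i)-g(b_j)\big)\,x_i\cdot y_j .
\]
For (i), take $g=|\cdot|$, $A'=\left(\begin{smallmatrix}0&P\\P^\top&0\end{smallmatrix}\right)$ and $B'=\left(\begin{smallmatrix}0&R\\R^\top&0\end{smallmatrix}\right)$, and keep the upper left block.

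For (ii), take $g=\sqrt{\cdot}$, $A'=A+d^2I$ and $B'=B+d^2I$, and use $|\sqrt{a_i}-\sqrt{b_j}|\le|a_i-b_j|/\sqrt{b_j}$. Adding $d^2I$ moves each square root by at most $\sqrt K\,d$.

For (iii), we have $\E A\succeq(\E A^{1/2})^2$, so $(\E A)^{1/2}\succeq\E A^{1/2}$ by operator monotonicity of the square root. Expand both squares.
\end{proof}

\end{document}
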